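\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pp}{\mathbf p}
\newcommand{\EE}{\mathcal E}
\newcommand{\Sc}{\mathsf S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Real zeros of deformed monotone Hurwitz numbers]{Real zeros of deformed monotone Hurwitz numbers of high genus from Virasoro constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that deformed monotone Hurwitz numbers of genus $g$ and degree $d$ are real-rooted polynomials with interlacing zeros whenever $g\geq Cd$, for a constant $C$ that does not depend on the ramification profile. This establishes in that range the conjectures of Coulter--Do--Moskovsky, as well as their Jack deformations due to Coulter--Do. Our method does not reach the range $g<Cd$. The proof uses Virasoro constraints to compute linearly many poles of the generating function and to bound the contribution of all the others.
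\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Monotone Hurwitz numbers count transitive factorizations of a permutation into transpositions $(a_1\,b_1)\cdots(a_r\,b_r)$ with $a_i<b_i$ and $b_1\leq\dots\leq b_r$. Goulden, Guay-Paquet and Novak \cite{GGN} introduced them to describe the expansion of the Harish-Chandra--Itzykson--Zuber integral. In their study of integrals over Grassmannians, Coulter, Do and Moskovsky \cite{CDM} were led to weight each factorization by $t^{\#\{b_1,\dots,b_r\}}$. The resulting polynomials in $t$ are the \emph{deformed monotone Hurwitz numbers}. For a single cycle in genus zero they are the Narayana polynomials, whose zeros are real and interlace. Extensive computations in \cite{CDM} suggest that both properties persist for every genus and every cycle type.

\subsection{Deformed monotone Hurwitz numbers}

We work with the more general family of Coulter and Do \cite{CoDo}, which is an instance of the weighted $b$-Hurwitz numbers of \cite{CD}. Fix $b\geq0$ and put $\alpha=1+b$. Let $J_\lambda$ be the integral Jack polynomial, written in the power sums $\pp=(p_k)_{k\geq1}$, and let $j_\lambda$ be its squared norm. The box in row $i$ and column $j$ has content $c_\alpha(\square)=\alpha(j-1)-(i-1)$. For a partition $\mu$ and $g\in\frac12\mathbb Z_{\geq0}$, set $r=2g-2+\ell(\mu)+|\mu|$ and
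\begin{equation}\label{eq:def}
H_g(\mu;t):=[\hbar^rp_\mu]\,\log\sum_\lambda\frac{J_\lambda(\pp)}{j_\lambda}\prod_{\square\in\lambda}\Big(1+\frac{t\hbar c_\alpha(\square)}{1-\hbar c_\alpha(\square)}\Big).
\end{equation}
Up to constant factors, these are the polynomials of \cite{CoDo}, and for $b=0$ those of \cite{CDM}. When $b=0$ they vanish unless $g$ is an integer, and in that case we always assume that it is.

The conjectures of \cite{CDM} (for $b=0$) and \cite{CoDo} (for $b>0$) make two assertions. First, $H_g(\mu;t)$ has only real zeros. Second, these zeros interlace those of $H_g(\mu^+;t)$ whenever $\mu^+$ is obtained from $\mu$ by increasing one part by $1$.

To our knowledge, the cases with a written proof concern one-part profiles of low genus. One can also fix $\mu$ and let $g\to\infty$. Then the poles of \eqref{eq:def} closest to $\hbar=0$ dominate, as in the large genus asymptotics of Accadia, Lewa\'nski and Ruzza \cite{ALR}, and both assertions follow beyond a threshold that depends on $\mu$. This reasoning breaks down when the genus is proportional to the degree (see Remark~\ref{rem:second}). For simple Hurwitz numbers that regime was studied by probabilistic methods in \cite{CLW}. Here the zeros lie at $t<0$, where the enumeration is signed.

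\subsection{Real zeros and interlacing}

We prove both assertions as soon as the genus exceeds a constant multiple of the degree, with no restriction on the profile.

\begin{introthm}\label{thm:real}
For every $b\geq0$ there are constants $C,c>0$ with the following property. Let $\mu$ be a partition of $d\geq2$ and let $g\geq Cd$. Then $H_g(\mu;t)$ has degree $d-1$, and its zeros are $0$ and negative numbers $t_1<\dots<t_{d-2}$. Moreover,
\[
\Big|\frac1{1-t_j}-\frac j{d-1}\Big|\leq Ce^{-cg/d},\qquad 1\leq j\leq d-2.
\]
\end{introthm}

\begin{introthm}\label{thm:interlace}
For every $b\geq0$ there is a constant $C$ with the following property. Let $\mu$ be a partition of $d\geq2$, let $\mu^+$ be obtained by increasing any one of its parts by $1$, and let $g\geq Cd$. Then the nonzero zeros $t_j$ of $H_g(\mu;t)$ and $t_j^+$ of $H_g(\mu^+;t)$ satisfy
\[
t_1^+<t_1<t_2^+<\dots<t_{d-2}<t_{d-1}^+<0.
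\]
\end{introthm}

For example, take $b=0$ and a uniformly random transitive monotone factorization of type $\mu$ and genus $g\geq C|\mu|$. By Theorem~\ref{thm:real}, the number of distinct $b_i$ is distributed as a sum of independent Bernoulli variables. In particular its law is log-concave.

\subsection{Virasoro constraints}

The coefficient of $p_\mu$ in the logarithm in \eqref{eq:def} is a rational function of $Q=1/\hbar$, so $H_g(\mu;t)$ is a sum of residues. We study it through the Virasoro constraints of Chidambaram, Do\l\k{e}ga and Osuga \cite{CDO}, which extend those found in \cite{BCD} for the monotone weight. They are used twice.

In Section~\ref{sec:poles} we compute the outer residues exactly, by means of a screening operator. This is a version of Zamolodchikov's factorization of residues of conformal blocks \cite{Zam}, combined with the relation between Jack polynomials and singular vectors \cite{MY}.

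In Section~\ref{sec:estimates} we bound the rational function off the real axis. The point is to recenter the constraints at a nonzero value of $\pp$ before using the self-adjointness of the Laplace--Beltrami operator. The resulting bound is uniform in the number of parts of $\mu$.

In Section~\ref{sec:zeros} we add up linearly many residues and find that $H_g(\mu;t)$ is approximately an amplitude times the sine of a phase. We then count zeros by following the phase, as in the Hermite--Biehler theorem.

\subsection{Outlook}

Our results fall short of the full conjectures, since we prove nothing for $g<Cd$. In that range the residues that we only bound need not be negligible. We have not computed $C$, and our proof does not make it uniform in $b$. We also do not treat the parallel conjectures of \cite{CDM} on dessins d'enfant, whose generating function has no poles to expand around.

\subsection{Notation}

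The letters $C$ and $c$ denote positive constants that depend only on $b$ and may change from line to line. The same applies to the constants implied by $O(\cdot)$. We fix $\delta\in(0,\frac1{16}]$ once and for all, and if $b>0$ we require that $(1-2\delta)\alpha>1$. We grade $\mathbb C[\pp]$ by $\deg p_k=k$, and write $F_N$ for the component of degree $N$ of a series $F$. The expression $F(a_k)$ means that $a_k$ is substituted for $p_k$ for every $k$. As usual $z_\mu=\prod_ii^{m_i}m_i!$, where $m_i$ is the multiplicity of $i$ in $\mu$.

\section{Poles of the generating function}\label{sec:poles}

In this section we rewrite \eqref{eq:def} in terms of a Whittaker vector for the Virasoro algebra, and we compute the residues at its outer poles.

\subsection{Jack polynomials}

We recall some facts from \cite{Sta,Mac}. Equip $\mathbb C[\pp]$ with the Hermitian product $\langle p_\mu,p_\nu\rangle=\delta_{\mu,\nu}z_\mu\alpha^{\ell(\mu)}$. The adjoint of multiplication by $p_k$ is $p_k^\perp=\alpha k\,\partial_{p_k}$, and the degree operator is $\EE=\alpha^{-1}\sum_kp_kp_k^\perp$. The $J_\lambda$ form an orthogonal basis of eigenvectors of
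\[
D=\frac1{2\alpha}\Big(\sum_{k,l\geq1}\big(p_{k+l}p_k^\perp p_l^\perp+p_kp_lp_{k+l}^\perp\big)+b\sum_{k\geq1}(k-1)p_kp_k^\perp\Big),
\]
with eigenvalues $\sum_{\square\in\lambda}c_\alpha(\square)$. For a single row,
\begin{equation}\label{eq:row}
\frac{J_{(m+1)}}{j_{(m+1)}}=\frac1{\prod_{i=0}^m(1+\alpha i)}\,[\xi^{m+1}]\exp\Big(\sum_{k\geq1}\frac{p_k\xi^k}{\alpha k}\Big).
\end{equation}

\subsection{A Whittaker vector}

For $n\geq1$ define
\[
L_n^Q=\sum_{k=1}^{n-1}p_k^\perp p_{n-k}^\perp+\sum_{k\geq1}p_kp_{k+n}^\perp+\big(b(n-1)-Q\big)p_n^\perp,
\]
so that
\begin{equation}\label{eq:sumL}
\sum_{n\geq1}p_nL_n^Q=\alpha(2D-Q\EE).
\end{equation}
The next statement is \cite[Theorem 1]{CDO} for the weight $(P+z)/(Q-z)$, with $\hbar=1$.

\begin{theorem}[\cite{CDO}]
The series
\[
\tau_{P,Q}=\sum_\lambda\frac{J_\lambda}{j_\lambda}\prod_{\square\in\lambda}\frac{P+c_\alpha(\square)}{Q-c_\alpha(\square)}
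\]
satisfies $(L_n^Q+p_{n-1}^\perp+P\delta_{n,1})\tau_{P,Q}=0$ for all $n\geq1$, where $p_0^\perp=0$.
\end{theorem}

Put $u=-P-Q/2$ and $Z_{u,Q}=e^{p_1/(2\alpha)}\tau_{P,Q}$. Conjugation by the exponential replaces $p_1^\perp$ by $p_1^\perp-\frac12$, and the constraints become
\begin{equation}\label{eq:whittaker}
L_n^QZ_{u,Q}=\big(u\,\delta_{n,1}+\tfrac14\delta_{n,2}\big)Z_{u,Q},\qquad n\geq1.
\end{equation}
We write
\[
F_{u,Q}=\log Z_{u,Q},\qquad W_{u,Q}(\nu)=p_\nu^\perp F_{u,Q}\big|_{\pp=0},\qquad f_\nu(Q)=W_{(x-\frac12)Q,\,Q}(\nu),
\]
where $p_\nu^\perp=\prod_ip_{\nu_i}^\perp$. The function $f_\nu$ is polynomial in $x$ and rational in $Q$. Its poles are contents of boxes of diagrams of size at most $|\nu|$. Let $h_{r,\nu}(x)$ be the coefficient of $Q^{-r}$ in its expansion at infinity.

The specialization defining $f_\nu$ is $P=-xQ$. If $x=1/(1-t)$ and $Q=1/\hbar$, the weight of a box in \eqref{eq:def} equals $(t-1)\frac{P+c_\alpha}{Q-c_\alpha}$. Hence, for $|\nu|\geq2$ and $r=2g-2+\ell(\nu)+|\nu|$,
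\begin{equation}\label{eq:Hh}
z_\nu\alpha^{\ell(\nu)}H_g(\nu;t)=(t-1)^{|\nu|}\,h_{r,\nu}\Big(\frac1{1-t}\Big).
\end{equation}
The map $t\mapsto x$ is an increasing bijection from $(-\infty,0)$ to $(0,1)$. From now on $x\in[0,1]$, and all estimates are uniform in $x$.

\begin{lemma}\label{lem:count}
Suppose that $h_{r,\nu}$ is not identically zero and has $|\nu|-2$ distinct zeros in $(0,1)$. Then $H_g(\nu;t)$ has degree $|\nu|-1$, and its zeros are $0$ and the corresponding $|\nu|-2$ negative numbers.
\end{lemma}

\begin{proof}
Every nonempty diagram has a box of content $0$, so $\deg_tH_g(\nu;t)\leq|\nu|-1$. At $t=0$ the series in \eqref{eq:def} does not depend on $\hbar$. Since $r\geq1$, this gives $H_g(\nu;0)=0$. Now use \eqref{eq:Hh}.
\end{proof}

\subsection{Residues from a screening operator}

For an integer $m\geq1$ set
\begin{equation}\label{eq:rho}
\rho_m(x)=\frac{\alpha\prod_{i=0}^m(i-xm)}{m!\,\prod_{i=0}^m(1+\alpha i)}=-\sin(\pi xm)\,A(m),
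\end{equation}
where, by the reflection formula,
\[
A(m)=\frac{\Gamma(1/\alpha)\,\Gamma(1+xm)\,\Gamma(1+(1-x)m)}{\pi\,\alpha^m\,\Gamma(1+m)\,\Gamma(1+1/\alpha+m)}.
\]

\begin{proposition}\label{prop:residue}
Let $|\nu|=m+1+s$ with $m\geq1$ and $0\leq s\leq m$. Then $f_\nu$ has at most a simple pole at $Q=\alpha m$, with residue
\[
\rho_m(x)\,[y^s]\,p_\nu^\perp\exp\Big(\sum_{k\geq1}\frac{p_k}{\alpha k}+F_{u,Q+2}\big(y^k(p_k-2)\big)-F_{u,Q}\big(y^kp_k\big)\Big)\Big|_{\pp=0},
\]
evaluated at $Q=\alpha m$ and $u=(x-\frac12)\alpha m$.
\end{proposition}

\begin{proof}
In a diagram of size at most $2m+1$, the only box that can have content $\alpha m$ is $(1,m+1)$. It occurs at most once in any collection of diagrams of total size at most $2m+1$. So the pole is at most simple, its residue is continuous in $\alpha$, and we may compute it with $u$ held fixed. The proposed formula involves only the components of $F_{u,Q}$ and $F_{u,Q+2}$ of degree at most $s\leq m$. These are regular at $Q=\alpha m$, so the formula is also continuous in $\alpha$. We may therefore assume that $\alpha$ is irrational.

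Now all of $Z_{u,Q+2}$ is regular at $Q=\alpha m$, and $Z_{u,Q}$ has at most a simple pole there. Its residue $R$ satisfies \eqref{eq:whittaker} and vanishes in degrees at most $m$.

Define $\Sc(\xi)=\Sc_-\Sc_+$, where $\Sc_-$ is multiplication by $\exp\big(\sum_kp_k\xi^k/(\alpha k)\big)$ and $\Sc_+$ is the substitution $p_k\mapsto p_k-2\xi^{-k}$. Using $p_k^\perp\Sc_-=\Sc_-(p_k^\perp+\xi^k)$ and $p_k\Sc_+=\Sc_+(p_k+2\xi^{-k})$, we find
\begin{align*}
L_n^Q\Sc&=\Sc_-\Big(\sum_{k\geq1}p_k\xi^{k+n}\Big)\Sc_++\Sc\Big(L_n^Q+2\sum_{k\neq n}\xi^{n-k}p_k^\perp+\big(\alpha(n-1)-Q\big)\xi^n\Big)\\
&=\Sc L_n^{Q+2}+\xi^n\big(\alpha\xi\partial_\xi+\alpha(n-1)-Q\big)\Sc .
\end{align*}
The coefficient of $\xi^{m+1}$ in the last term is a multiple of $\alpha m-Q$. Thus, at $Q=\alpha m$, the series
\[
R'=R-\rho_m(x)\,[\xi^{m+1}]\,\Sc(\xi)Z_{u,Q+2}
\]
satisfies \eqref{eq:whittaker}. The component $R_{m+1}$ comes from $\lambda=(m+1)$ alone, so \eqref{eq:row} shows that $R'$ vanishes in degrees at most $m+1$.

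Suppose that $R'\neq0$, and let $N>m+1$ be its lowest degree. Then $R'_N$ is annihilated by every $L_n^Q$. By \eqref{eq:sumL}, some $\lambda\vdash N$ has $2\sum_{\square\in\lambda}c_\alpha(\square)=\alpha mN$. As $\alpha$ is irrational, $\lambda$ is a single row and $N=m+1$, a contradiction. Hence $R'=0$.

In degrees less than $2m+2$ the residue of $\log Z_{u,Q}$ is $R/Z_{u,Q}$. Substituting $p_k\mapsto y^kp_k$ and $\xi=1/y$ gives the formula.
\end{proof}

\section{Uniform estimates}\label{sec:estimates}

We first bound $W_{u,Q}(\nu)$ away from its poles. We deduce that the series in Proposition~\ref{prop:residue} has a small logarithm, and we then prove a lemma that allows us to sum the residues.

\subsection{A bound for connected coefficients}

\begin{proposition}\label{prop:bound}
Let $\nu$ be a partition of $N\geq1$ with $n$ parts. If $|u|\leq|Q|$ and $0<\Delta\leq\dist(Q,[-N,\alpha N])$, then
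\[
|W_{u,Q}(\nu)|\leq C^N\,n!\,(1+\Delta)\,\Delta^{1-n-N}.
\]
\end{proposition}

\begin{proof}
Note that $\Delta\leq|Q|$. Take complex numbers $a_k$ with $\sum_k|a_k|\leq\Delta/2$. We work modulo $y^{N+1}$ with the series $Y=Z_{u,Q}\big(y^k(a_k+p_k)\big)$. By \eqref{eq:whittaker},
\begin{equation}\label{eq:Y}
\Big(L_l^Q+\sum_ka_kp_{k+l}^\perp\Big)Y=\big(uy\,\delta_{l,1}+\tfrac14y^2\delta_{l,2}\big)Y,\qquad l\geq1.
\end{equation}

\emph{Step 1: the leading term.} Define $w_l=\sum_{j\geq l}w_{l,j}y^j$ by the triangular system
\[
\sum_{k=1}^{l-1}w_kw_{l-k}+\sum_ka_kw_{k+l}-Qw_l=uy\,\delta_{l,1}+\tfrac14y^2\delta_{l,2}.
\]
The numbers $\theta_j=|Q|^{j-1}\sum_l|w_{l,j}|$ satisfy $\theta_j\leq2\sum_{i=1}^{j-1}\theta_i\theta_{j-i}+2\delta_{j,1}+\frac12\delta_{j,2}$. Comparison with the Catalan recursion gives $\theta_j\leq C^j$, and so
\begin{equation}\label{eq:w}
\sum_l|w_{l,j}|\leq C^j\Delta^{1-j}.
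\end{equation}

\emph{Step 2: the correction.} Write
\[
Y=Y|_{\pp=0}\cdot\exp\Big(\sum_k\frac{w_kp_k}{\alpha k}\Big)\cdot V,\qquad V=1+\sum_{j\geq1}V^{(j)}y^j.
\]
Each $V^{(j)}$ with $j\geq1$ is a polynomial of degree at most $j$ with no constant term, and we put $V^{(0)}=1$. Conjugation by the exponential replaces $p_k^\perp$ by $p_k^\perp+w_k$. We make this replacement in \eqref{eq:Y}, multiply by $p_l$ and sum over $l$. By \eqref{eq:sumL} and the definition of $w_l$, the result is
\begin{equation}\label{eq:V}
\Big(\alpha(2D-Q\EE)+\sum_ka_kU_k\Big)V=-\sum_kw_kT_kV,
\end{equation}
where
\[
U_k=\sum_{l\geq1}p_lp_{l+k}^\perp,\qquad T_k=2U_k^*+\sum_{i=1}^{k-1}p_ip_{k-i}+b(k-1)p_k.
\]

We have $\sum_l\|p_l^\perp v\|^2=\alpha\langle\EE v,v\rangle$. By the Cauchy--Schwarz inequality, as maps between the components of degrees $j$ and $j+k$, the operators $U_k$ and $U_k^*$ have norm at most $\alpha(j+k)$, and $p_k$ has norm at most $\sqrt{\alpha(j+k)}$. Since distinct degrees are orthogonal, every polynomial $v$ satisfies
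\[
\|U_kv\|\leq\alpha\|\EE v\|,\qquad\|T_kv\|\leq Ck^2\|(1+\EE)v\|.
\]
For $1\leq|\lambda|\leq N$ the number $\frac2{|\lambda|}\sum_{\square\in\lambda}c_\alpha(\square)$ lies in $[-N,\alpha N]$. Hence $\|(2D-Q\EE)v\|\geq\Delta\|\EE v\|$ whenever $\deg v\leq N$. The operator on the left of \eqref{eq:V} therefore sends such a $v$ to a vector of norm at least $\frac12\alpha\Delta\|\EE v\|$.

Put $v_j=\|(1+\EE)V^{(j)}\|$, so that $v_0=1$ and $v_j\leq2\|\EE V^{(j)}\|$ for $j\geq1$. The coefficient of $y^j$ in \eqref{eq:V}, together with \eqref{eq:w}, gives
\[
v_j\leq\sum_{i=1}^j(C/\Delta)^i\,v_{j-i},\qquad1\leq j\leq N.
\]
It follows that $v_N\leq(2C/\Delta)^N$.

\emph{Step 3: extracting coefficients.} The coefficient of $y^N$ in $p_k^\perp\log Y|_{\pp=0}$ is
\[
(p_k^\perp F_N)(a_1,a_2,\dots)=w_{k,N}+\langle V^{(N)},p_k\rangle,
\]
where $F=F_{u,Q}$. For $k\leq N$ its modulus is at most $C^N(1+\Delta)\Delta^{-N}$. Take $k=\nu_1$ and $a_l=\sum_{i\geq2:\,\nu_i=l}s_i$, with $|s_i|\leq\Delta/(2n)$. Cauchy's estimate for the coefficient of $s_2\cdots s_n$ yields
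\[
|W_{u,Q}(\nu)|\leq\Big(\prod_{i\geq2}\alpha\nu_i\Big)\Big(\frac{2n}\Delta\Big)^{n-1}C^N(1+\Delta)\Delta^{-N}.
\]
We conclude using $\prod_i\nu_i\leq2^N$ and $n^n\leq e^nn!$.
\end{proof}

\subsection{The logarithm of the residue series}

Let $d$ be a sufficiently large integer and put $s_0=\lfloor\delta d\rfloor$. Denote by $\bar F$ the sum of the components of $F$ of degree at most $s_0$. For complex $m$ with $|m-d|\leq d/2$, put $Q=\alpha m$ and $u=(x-\frac12)Q$, and define
\begin{align*}
\Phi&=\bar F_{u,Q+2}\big((d\eta)^k(p_k-2)\big)-\bar F_{u,Q}\big((d\eta)^kp_k\big),\\
\Theta_\nu(\eta,m)&=p_\nu^\perp\exp\Big(\sum_k\frac{p_k}{\alpha k}+\Phi\Big)\Big|_{\pp=0}.
\end{align*}
If $m$ is an integer and $|\nu|=m+1+s$ with $0\leq s\leq s_0$, Proposition~\ref{prop:residue} reads
\begin{equation}\label{eq:resTheta}
\operatorname*{Res}_{Q=\alpha m}f_\nu=\rho_m(x)\,d^{-s}\,[\eta^s]\,\Theta_\nu(\eta,m).
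\end{equation}

\begin{lemma}\label{lem:log}
There is a constant $\eta_0>0$ such that, for all large $d$ and all $\nu$ with at most $d$ parts, $\Theta_\nu$ has no zeros in $\{|\eta|\leq\eta_0,\ |m-d|\leq d/2\}$. On this set, the holomorphic logarithm that vanishes at $\eta=0$ satisfies
\[
|\log\Theta_\nu|\leq Cd|\eta|.
\]
If $\nu'$ is obtained by changing the value of one part of $\nu$, then $|\log\Theta_{\nu'}-\log\Theta_\nu|\leq C|\eta|$.
\end{lemma}

\begin{proof}
Let $\lambda$ have size $N\leq s_0$ and $h$ parts. If $|Q'-Q|\leq d/8$, Proposition~\ref{prop:bound} applies to $W_{u,Q'}(\lambda)$ with $\Delta=d/4$. Together with Cauchy's estimate in $Q'$, it gives
\begin{equation}\label{eq:small}
\begin{aligned}
|W_{u,Q+2}(\lambda)|&\leq C^Nh!\,d^{2-h-N},\\
|W_{u,Q+2}(\lambda)-W_{u,Q}(\lambda)|&\leq C^Nh!\,d^{1-h-N}.
\end{aligned}
\end{equation}

Let $n=\ell(\nu)$. For $B\subset\{1,\dots,n\}$ put $\nu_B=(\nu_i)_{i\in B}$ and $\phi_B=p_{\nu_B}^\perp\Phi|_{\pp=0}$. By Taylor's formula,
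\begin{multline*}
\phi_B=(d\eta)^{|\nu_B|}\big(W_{u,Q+2}(\nu_B)-W_{u,Q}(\nu_B)\big)\\
+(d\eta)^{|\nu_B|}\sum_{l\geq1}\frac1{l!}\sum_{k_1,\dots,k_l\geq1}W_{u,Q+2}(\nu_B,k_1,\dots,k_l)\prod_{i=1}^l\frac{-2(d\eta)^{k_i}}{\alpha k_i}.
\end{multline*}
Here terms of degree greater than $s_0$ in $\eta$ are omitted, and the first line vanishes when $B$ is empty. We apply \eqref{eq:small} and $(h+l)!\leq2^{h+l}h!\,l!$. For small $|\eta|$ we obtain
\[
|\phi_\emptyset|\leq Cd|\eta|,\qquad|\phi_B|\leq h!\,(C|\eta|)^hd^{1-h}\quad\text{if }|B|=h\geq1.
\]

For $T\subset\{1,\dots,n\}$, let $\Xi(T)$ be the sum of $\prod\phi_B$ over all families of pairwise disjoint nonempty subsets $B$ of $T$. Since $p_k^\perp\sum_lp_l/(\alpha l)=1$, we have $\Theta_\nu=e^{\phi_\emptyset}\Xi(\{1,\dots,n\})$. For $i\in T$,
\[
\Xi(T)=\Xi(T\setminus i)+\sum_{i\in B\subset T}\phi_B\,\Xi(T\setminus B).
\]
We use Dobrushin's inductive argument for polymer models \cite{Dob}. Suppose that, for all sets smaller than $T$, the value of $\Xi$ is nonzero and the ratios $\Xi(T')/\Xi(T'\setminus i')$ lie within $\frac12$ of $1$. Then $|\Xi(T\setminus B)|\leq2^{|B|-1}|\Xi(T\setminus i)|$, and since $n\leq d$,
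\[
\Big|\frac{\Xi(T)}{\Xi(T\setminus i)}-1\Big|\leq\sum_{h\geq1}\binom{n-1}{h-1}2^{h-1}h!\,(C|\eta|)^hd^{1-h}\leq\sum_{h\geq1}h(2C|\eta|)^h.
\]
The right side is $O(|\eta|)$, and at most $\frac12$ if $\eta_0$ is small. This closes the induction. Multiplying $n$ such ratios proves the first bound. For the second, note that $\phi_\emptyset$ and $\Xi(\{1,\dots,n\}\setminus i)$ do not depend on $\nu_i$.
\end{proof}

\subsection{A summation lemma}

Let $\mathcal B$ be the space of bounded holomorphic functions on $\{|\sigma|<2\delta\}\times\{|\eta|<4\}$, with the supremum norm. For $\Psi\in\mathcal B$ put
\[
\Sigma_d(\Psi)=\sum_{0\leq s\leq\delta d}[\eta^s]\,e^{d\Psi(s/d,\eta)}.
\]

\begin{lemma}\label{lem:sum}
There is a constant $\varepsilon_0>0$ such that, for all large $d$, the function $\Sigma_d$ has no zeros in the ball $\|\Psi\|\leq\varepsilon_0$. On this ball, the logarithm with $\log\Sigma_d(0)=0$ satisfies
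\[
|\log\Sigma_d(\Psi)-\log\Sigma_d(\Psi')|\leq Cd\,\|\Psi-\Psi'\|.
\]
\end{lemma}

\begin{proof}
Let $\|\Psi\|\leq\varepsilon$, where $\varepsilon$ is small, and put $\rho=\delta/2$. We compare $\Sigma_d(\Psi)$ with
\[
I=\frac d\pi\int_{X^2+Y^2\leq\rho^2}e^{d\varphi(X,Y)}\,dX\,dY,\qquad\varphi=-X^2-Y^2+\Psi(X-iY,e^{X+iY}).
\]
The coefficient of $\sigma^j\eta^s$ in $e^{d\Psi}$ has modulus at most $e^{\varepsilon d}(2\delta)^{-j}4^{-s}$. Write $\zeta=X+iY$, and let $\mathcal N$ be a Poisson variable of mean $d\rho^2$. Polar coordinates give
\[
\frac d\pi\int_{|\zeta|\leq\rho}e^{-d|\zeta|^2}\,\bar\zeta^{\,j}e^{s\zeta}\,dX\,dY=(s/d)^j\,\mathbb P(\mathcal N>j).
\]
So the terms with $s\leq\delta d$ reproduce $\Sigma_d(\Psi)$ with an error of at most
\[
e^{\varepsilon d}\sum_{j,s\geq0}2^{-j}4^{-s}\,\mathbb P(\mathcal N\leq j)=\tfrac83\,e^{\varepsilon d-d\rho^2/2}.
\]
The terms with $s>\delta d$ contribute at most $2e^{\varepsilon d}2^{-\delta d}$, because $|[\eta^s]e^{d\Psi}|\leq e^{\varepsilon d}4^{-s}$ and $|e^\zeta|\leq2$. Hence $\Sigma_d(\Psi)=I+O(e^{-cd})$, with $c$ independent of the small number $\varepsilon$.

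The function $\varphi$ is holomorphic for complex $X,Y$ with $|X|,|Y|<\delta$. By Cauchy's estimates and the contraction principle, it has a critical point $(X_*,Y_*)=O(\varepsilon)$, with critical value $\varphi_*=O(\varepsilon)$. We translate the disc of integration by $(X_*,Y_*)$. The form $e^{d\varphi}dX\wedge dY$ is closed, and $\re\varphi\leq-\rho^2/2$ on the cylinder swept out by the boundary. By Stokes' theorem the integral changes by $O(e^{-cd})$. On the translated disc,
\[
\varphi(X_*+X,Y_*+Y)=\varphi_*-(X^2+Y^2)\big(1+O(\varepsilon)\big).
\]
Therefore $\Sigma_d(\Psi)=e^{d\varphi_*}\big(1+O(\varepsilon)+O(e^{-cd})\big)$. This is nonzero for $\varepsilon\leq4\varepsilon_0$ and large $d$, provided that $\varepsilon_0$ is small.

On the ball of radius $4\varepsilon_0$ we have $|\Sigma_d|\leq\frac43e^{4\varepsilon_0d}$, so $\re\log\Sigma_d\leq Cd$. The Borel--Carath\'eodory inequality on complex lines through $0$ gives $|\log\Sigma_d|\leq Cd$ on the ball of radius $2\varepsilon_0$. Cauchy's estimate then gives the Lipschitz bound on the ball of radius $\varepsilon_0$.
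\end{proof}

\section{Zeros of deformed monotone Hurwitz numbers}\label{sec:zeros}

In this section we prove Theorems~\ref{thm:real} and~\ref{thm:interlace} together. Let $d=|\mu|$, $r=2g-2+\ell(\mu)+d$ and $\gamma=r/d$. For $\iota\in\{0,1\}$ we write
\[
\mu^0=\mu,\qquad\mu^1=\mu^+,\qquad m_\iota=d-1+\iota,\qquad h_\iota=h_{r+\iota,\,\mu^\iota}.
\]
By \eqref{eq:Hh}, the polynomials $h_0$ and $h_1$ correspond to $H_g(\mu;t)$ and $H_g(\mu^+;t)$.

If $b=0$, conjugation of diagrams gives $f_\nu(-Q)=(-1)^{|\nu|-\ell(\nu)}f_\nu(Q)$. The function $Q^{r+\iota-1}f_{\mu^\iota}(Q)$ is then odd, so it has equal residues at opposite points. Accordingly we put $\kappa=2$ if $b=0$, and $\kappa=1$ if $b>0$.

\subsection{Reduction to the outer poles}

\begin{lemma}\label{lem:outer}
Put $M_\iota=(\alpha m_\iota)^{r+\iota-1}A(m_\iota)>0$. For all large $d$,
\[
\Big|h_\iota(x)-\kappa\sum_{m=m_\iota-s_0}^{m_\iota}(\alpha m)^{r+\iota-1}\operatorname*{Res}_{Q=\alpha m}f_{\mu^\iota}\Big|\leq C^de^{-\delta r/2}M_\iota.
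\]
\end{lemma}

\begin{proof}
Write $f=f_{\mu^\iota}$ and consider the annulus $(1-2\delta)\alpha d\leq|Q|\leq2\alpha d$. In a diagram of size at most $d+1$, a box with positive content in this annulus lies in the first row. By the choice of $\delta$, negative contents in the annulus occur only if $b=0$. So the poles of $f$ in the annulus are simple, and they lie at points $\alpha m$ with $m\leq m_\iota$ and, if $b=0$, at their negatives. Let $\Pi(Q)$ be the product of $(Q-q)/d$ over all these points $q$ of the annulus.

The function $\Pi f$ is holomorphic on the annulus. Proposition~\ref{prop:bound} with $\Delta=|\im Q|$ gives
\[
|\Pi f|\leq C^dd^{-d}\big(d/|\im Q|\big)^{2d}.
\]
Let $R=\alpha(m_\iota-s_0-\frac12)$. For large $d$, the disc of radius $\delta d/2$ around any point of the circle $|Q|=R$ lies in the annulus. The mean of $\log(d/|\im Q|)$ over such a disc is at most $C$. Since $\log|\Pi f|$ is subharmonic, we get $|\Pi f|\leq C^dd^{-d}$ on the whole circle.

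On this circle $|Q\pm\alpha m|\geq|R-\alpha m|$. Thus $|\Pi|$ is bounded below by a product of at most four numbers of the form $l!/(2d)^l$ with $l\leq d$, each of which is at least $(2e)^{-d}$. Hence $|f|\leq C^dd^{-d}$ for $|Q|=R$.

By the residue theorem, the quantity to be estimated is the modulus of $\frac1{2\pi i}\oint_{|Q|=R}Q^{r+\iota-1}f\,dQ$. It is at most $C^dd^{-d}R^{r+\iota}$. We have $R\leq(1-\delta/2)\alpha m_\iota$. Log-convexity gives $\Gamma(1+xm)\Gamma(1+(1-x)m)\geq\Gamma(1+m/2)^2$, so $A(m_\iota)\geq C^{-d}d^{-d}$. The lemma follows.
\end{proof}

\begin{remark}\label{rem:second}
Since $W_{u,Q}(1)=-u/Q$, we have $[\eta]\Theta_\mu=\frac{2ud}{Q+2}\big(\frac1\alpha+\frac kQ\big)$, where $k$ is the number of parts of $\mu$ equal to $1$. For fixed $x\neq\frac12$ and bounded $\gamma$, the term $m=d-2$ is therefore of order $d$ times the term $m=d-1$, apart from the sines. So the outermost pole does not dominate when $g$ is proportional to $d$.
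\end{remark}

\subsection{The phase}

\begin{proposition}\label{prop:phase}
Suppose that $d$ and $\gamma$ are larger than suitable constants. Then there are continuous functions $\vartheta_\iota\colon[0,1]\to\mathbb R$ and $E_\iota\colon[0,1]\to(0,\infty)$ such that
\begin{align}
\big|h_\iota(x)/E_\iota(x)+\sin\vartheta_\iota(x)\big|&\leq e^{-\delta r/4},\label{eq:ph1}\\
|\vartheta_\iota(x)-\pi m_\iota x|&\leq Cd\,e^{-\gamma/2}\sin\pi x,\label{eq:ph2}\\
|\vartheta_1(x)-\vartheta_0(x)-\pi x|&\leq C\gamma\,e^{-\gamma/2}\sin\pi x.\label{eq:ph3}
\end{align}
\end{proposition}

\begin{proof}
We have $\frac{\Gamma'}\Gamma(1+w)=\log(1+w)+O(1)$ for $\re w\geq0$, and $x\log x$ is bounded on $[0,1]$. Hence $\frac{A'}A(m)=-\log d+O(1)$ for $|m-d|\leq d/2$. By Cauchy's estimate, the derivative of $A'/A$ is $O(1/d)$ for $|m-d|\leq d/4$. For $|\sigma|\leq2\delta$ define
\[
\zeta_\iota(\sigma)=\exp\Big(-\int_0^1\Big(\frac{r+\iota-1}m+\frac{A'}A(m)+\log d\Big)\Big|_{m=m_\iota-v\sigma d}\,dv\Big).
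\]
This is chosen so that, for $m=m_\iota-s$,
\begin{equation}\label{eq:zeta}
(\alpha m)^{r+\iota-1}A(m)\,d^{-s}=M_\iota\,\zeta_\iota(s/d)^s.
\end{equation}
The definition makes sense for all real $\iota\in[0,1]$. In the integral $|m-d|\leq d/4$, so $\re(1/m)\geq1/(2d)$, and the derivative of the integrand in $\iota$ is $O(\gamma/d)$. Therefore
\begin{equation}\label{eq:zetabound}
|\zeta_\iota|\leq Ce^{-\gamma/2},\qquad|\zeta_1-\zeta_0|\leq C\gamma e^{-\gamma/2}/d.
\end{equation}

For $|\omega|\leq2$ put
\[
\Psi_{\iota,\omega}(\sigma,\eta)=\frac1d\log\Theta_{\mu^\iota}\big(\omega\,\zeta_\iota(\sigma)\,\eta,\ m_\iota-\sigma d\big).
\]
If $\gamma$ is large, Lemma~\ref{lem:log} shows that this is an element of $\mathcal B$ of norm at most $Ce^{-\gamma/2}$. We pass from $\Psi_{0,\omega}$ to $\Psi_{1,\omega}$ in three steps. Replacing $\mu$ by $\mu^+$ costs $O(e^{-\gamma/2}/d)$, by the last assertion of Lemma~\ref{lem:log}. Increasing $m$ by $1$ costs the same, by Cauchy's estimate in $m$. Replacing $\zeta_0$ by $\zeta_1$ costs $O(|\zeta_1-\zeta_0|)$, by Cauchy's estimate in $\eta$. With \eqref{eq:zetabound} this gives $\|\Psi_{1,\omega}-\Psi_{0,\omega}\|\leq C\gamma e^{-\gamma/2}/d$.

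By Lemma~\ref{lem:sum}, the functions $\Lambda_\iota(\omega)=\log\Sigma_d(\Psi_{\iota,\omega})$ are holomorphic in $\omega$ and satisfy
\[
|\Lambda_\iota|\leq Cd\,e^{-\gamma/2},\qquad|\Lambda_1-\Lambda_0|\leq C\gamma e^{-\gamma/2}.
\]
They are jointly continuous in $x$ and $\omega$, and they vanish at $\omega=0$. For real $\omega$ the sum $\Sigma_d(\Psi_{\iota,\omega})$ is real and nonzero, so $\Lambda_\iota$ is real there. Set
\[
\vartheta_\iota(x)=\pi m_\iota x+\im\Lambda_\iota(e^{-i\pi x}),\qquad E_\iota(x)=\kappa M_\iota\exp\big(\re\Lambda_\iota(e^{-i\pi x})\big).
\]
A holomorphic function $\Lambda$ on $|\omega|<2$ that is real on the real axis satisfies $|\im\Lambda(\omega)|\leq|\im\omega|\sup|\Lambda|$ for $|\omega|\leq1$. This proves \eqref{eq:ph2} and \eqref{eq:ph3}.

Finally, by \eqref{eq:rho}, \eqref{eq:resTheta} and \eqref{eq:zeta}, the main term in Lemma~\ref{lem:outer} equals
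\[
-\kappa M_\iota\,\im\Big(e^{i\pi m_\iota x}\,\Sigma_d\big(\Psi_{\iota,\,e^{-i\pi x}}\big)\Big)=-E_\iota(x)\sin\vartheta_\iota(x).
\]
For large $\gamma$ we have $E_\iota\geq e^{-d}M_\iota$ and $e^dC^de^{-\delta r/2}\leq e^{-\delta r/4}$. This proves \eqref{eq:ph1}.
\end{proof}

\subsection{Proofs of the main theorems}

Note that $\gamma\geq2g/d$. We may therefore take $\gamma$ as large as we wish by increasing the constant in the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Suppose first that $d$ is large enough for Proposition~\ref{prop:phase}. By \eqref{eq:ph2}, the phase $\vartheta_\iota$ runs continuously from $0$ to $\pi m_\iota$. For $1\leq j\leq m_\iota-1$, consider the first point at which it reaches $\pi(j+\frac12)$ and the last earlier point at which it equals $\pi(j-\frac12)$. These points bound intervals with disjoint interiors, ordered by $j$, and $|\vartheta_\iota-\pi j|\leq\pi/2$ on the $j$-th interval.

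By \eqref{eq:ph1}, $h_\iota$ changes sign on each of these intervals. It thus has $|\mu^\iota|-2$ distinct zeros in $(0,1)$, and Lemma~\ref{lem:count} applies. The zeros $x_1<\dots<x_{d-2}$ of $h_0$ satisfy
\begin{equation}\label{eq:xj}
|\vartheta_0(x_j)-\pi j|\leq2e^{-\delta r/4}.
\end{equation}
Together with \eqref{eq:ph2}, this gives $|x_j-\frac j{d-1}|\leq Ce^{-cg/d}$.

There remain finitely many partitions $\mu$. For each of them, all poles of $f_{\mu^\iota}$ have modulus less than $\alpha m_\iota$, except $\alpha m_\iota$ itself and, if $b=0$, its negative. Proposition~\ref{prop:residue} with $s=0$ shows that the polynomial $h_\iota/(\alpha m_\iota)^{r+\iota-1}$ tends to $\kappa\rho_{m_\iota}$ exponentially fast as $r\to\infty$. The limit has simple zeros at the points $j/m_\iota$. So for large $g$ the polynomial $h_\iota$ has a real zero exponentially close to each $j/m_\iota$ with $0<j<m_\iota$, and Lemma~\ref{lem:count} applies again.
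\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interlace}]
For the finitely many small $\mu$, the claim follows from the last paragraph of the previous proof, because $\frac jd<\frac j{d-1}<\frac{j+1}d$ for $1\leq j\leq d-2$.

Now let $d$ be large. Take $\gamma$ so large that the right sides of \eqref{eq:ph2} and \eqref{eq:ph3} are at most $d\sin\pi x$ and $\frac12\sin\pi x$ respectively, and that $e^{-\delta r/4}\leq1/(100d)$. By \eqref{eq:xj}, the value $\vartheta_0(x_j)$ lies between $\pi/2$ and $\pi m_0-\pi/2$. Then \eqref{eq:ph2} forces $\frac1{4d}\leq x_j\leq1-\frac1{4d}$.

Since $\sin\pi x\leq\pi\min(x,1-x)$, it follows from \eqref{eq:ph3} that $\vartheta_1(x_j)-\vartheta_0(x_j)$ lies in $[\frac\pi{8d},\pi-\frac\pi{8d}]$. Using \eqref{eq:xj} once more, we obtain
\[
\pi j+\frac1{3d}\leq\vartheta_1(x_j)\leq\pi(j+1)-\frac1{3d}.
\]
By \eqref{eq:ph1}, the number $-h_1(x_j)$ has sign $(-1)^j$. So $h_1$ vanishes in each interval $(x_j,x_{j+1})$.

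The phase $\vartheta_1$ takes the value $\pi/2$ to the left of $x_1$, and there $-h_1>0$. It takes the value $\pi(d-\frac12)$ to the right of $x_{d-2}$, and there $-h_1$ has sign $(-1)^{d-1}$. So $h_1$ also vanishes in $(0,x_1)$ and in $(x_{d-2},1)$. By Lemma~\ref{lem:count}, these $d-1$ zeros account for all the nonzero zeros of $H_g(\mu^+;t)$, which completes the proof.
\end{proof}

\end{document}
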